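\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\Eff{\operatorname{Eff}}
\def\Pic{\operatorname{Pic}}
\def\Supp{\operatorname{Supp}}
\def\Osh{{\mathcal O}}
\def\pp{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}

\begin{document}

\title{Cox rings of rational surfaces and the Riemann--Roch formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Artebani and Laface on the finite generation of the Cox ring of a smooth rational surface of anticanonical Iitaka dimension one.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the finite generation of the {\em Cox ring}
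\[
R(X):=\bigoplus_{D\in\Pic(X)}H^0(X,\Osh_X(D))
\]
of a smooth projective rational surface $X$. Testa, V\'arilly-Alvarado and Velasco~\cite{tvv} showed that $R(X)$ is finitely generated whenever the Iitaka dimension $\kappa(-K_X)$ equals $2$. When $\kappa(-K_X)=1$ the answer depends on the cone $\Eff(X)\subset\Pic(X)\otimes\rr$ spanned by the effective classes. It was found by Artebani and Laface~\cite[Thm.~4.2]{al}, who proved the following for complex surfaces with $\kappa(-K_X)=1$.

\begin{introthm}
For a smooth projective rational surface $X$ with $\kappa(-K_X)\geq 1$, these conditions are equivalent:
\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $R(X)$ is a finitely generated algebra;
\item the set of $(-1)$-curves of $X$ is finite.
\end{enumerate}
\end{introthm}

Our purpose is to simplify the proof. There are two things to show: that (iii) makes the effective cone polyhedral, and that nef divisors are semiample. For the first, \cite{al} uses the Cone Theorem, an analysis of the boundary of the light cone, and the elliptic fibration obtained from the Zariski decomposition of $-K_X$. For the second it follows~\cite{tvv}, and uses Artin's contraction theorem~\cite{art} and the Nakai--Moishezon criterion. Laface and Testa~\cite[\S\S2--3]{lt} later proved semiampleness without contracting. They build a thickening of the curves orthogonal to the divisor, use that the divisor is trivial on this non-reduced curve, and lift a section by means of Nakai--Moishezon and Kodaira vanishing.

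None of these tools is needed. We obtain both steps from a single consequence of Riemann--Roch: if a non-zero effective divisor $Z$ has positive arithmetic genus, then $K_X+Z$ is effective. The main point is the following argument for a nef and big divisor $D$. Write $|nD|=|M_n|+B_n$, with $B_n$ the fixed part. A dimension count gives
\[
(M_n+Z)\cdot Z<p_a(Z)\qquad\text{for all } 0<Z\leq B_n.
\]
One may assume that all the $B_n$ have the same support. If this is not empty, then the choice $n=1$, $Z=B_1$ shows that $K_X+B_1$ is effective, so that $M_n\cdot B_1\geq -K_X\cdot M_n$ tends to infinity. Taking for $Z$ the components of $B_1$ shows instead that $M_n\cdot B_1$ is bounded. The whole proof is valid in every characteristic, and it also gives the theorem of~\cite{tvv}.

Several ingredients come from earlier work. Decomposing effective classes by repeatedly adding $K_X$ is the classical method of adjunction. For its use on the effective monoid see Rosoff~\cite{ro} and~\cite[Exercise~I.4.5]{ha2}; for $-K_X$ effective, the finite generation of this monoid is settled by Lahyane and Harbourne~\cite[Cor.~4.2]{lh}. The idea of studying a fixed part $B$ through the vanishing of $h^1$ of the moving part and the effectivity of $K_X+B$ is in Harbourne~\cite[\S\S II--III]{ha1}, where it is applied to surfaces with $-K_X$ effective and rests on a lemma of Artin. The passage from the cones to the ring is the known one of~\cite{za,hk,gm,tvv}, and we include its proof. What we have not found in the literature is the comparison of the two estimates for $M_n\cdot B_1$.

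Section 1 fixes the notation and lists the standard facts we use. Section 2 describes generators of the effective cone, and Section 3 shows that nef divisors are semiample. The theorem is deduced in Section 4.

\section{Notation and basic facts}

Throughout, $X$ is a smooth projective rational surface over an algebraically closed field, $K$ is a canonical divisor, $H$ is a very ample divisor, and $\kappa(-K)\geq 1$. We use the same letter for a divisor and its class, and call a class effective if it contains an effective divisor. A {\em negative curve} is an integral curve $E$ with $E^2<0$, and a {\em $(-1)$-curve} is a smooth rational curve with $E^2=-1$. A divisor is {\em semiample} if a positive multiple of it is base point free. For $D$ effective, the notation $|D|=|M|+B$ means that $B$ is the fixed part of $|D|$. The moving part $M$ is always nef.

By hypothesis there is an $m>0$ with $h^0(-mK)\geq 2$. We fix it and write
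\[
|-mK|=|F|+N.
\]
Then $F$ is nef, effective and non-zero. In particular $H\cdot K<0$, and
\begin{equation}\label{F}
-mK\cdot D\geq F\cdot D\geq 0\qquad\text{for every nef } D.
\end{equation}

Since $X$ is rational, $h^1(\Osh_X)=h^2(\Osh_X)=0$, and the Riemann--Roch formula reads $\chi(D)=1+\frac12D\cdot(D-K)$. By Serre duality $h^2(D)=h^0(K-D)$, so that
\begin{equation}\label{rr}
h^0(D)\geq\chi(D)\qquad\text{if } H\cdot D\geq 0.
\end{equation}
The arithmetic genus of a divisor $Z$ is $p_a(Z)=1+\frac12Z\cdot(Z+K)=\chi(K+Z)$. If $Z>0$, that is $Z$ is effective and non-zero, then $h^2(K+Z)=h^0(-Z)=0$. Hence
\begin{equation}\label{adj}
h^0(K+Z)\geq p_a(Z)\qquad\text{if } Z>0.
\end{equation}

The group $\Pic(X)$ is a lattice of signature $(1,\rho(X)-1)$. We use this, the Hodge index theorem, in the following form: if $D\neq 0$, $D^2\geq 0$ and $D\cdot G=0$, then $G^2\leq 0$, with equality only if $G\in\qq D$. We also use Bertini's theorem~\cite[Thm.~6.3]{jo}: a general hyperplane section of a smooth irreducible locally closed surface in a projective space is integral.

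The next lemma is the usual degree bound for line bundles on a curve.

\begin{lemma}\label{curve}
Let $C\subset X$ be an integral curve. If $-K\cdot C\geq 1$, then $h^0(C)=\chi(C)$. If $-K\cdot C\geq 2$, then $|C|$ is base point free.
\end{lemma}

\begin{proof}
Put $\mathcal L=\Osh_C(C)$. By adjunction $\chi(\mathcal L)=\chi(\omega_C)-K\cdot C$. If a coherent subsheaf $\mathcal G\subset\mathcal L$ has $H^1(\mathcal G)\neq 0$, then duality gives a non-zero map $\mathcal G\to\omega_C$. This map is injective with cokernel of finite length, so $\chi(\mathcal G)\leq\chi(\omega_C)$. Thus in the first case $H^1(\mathcal L)=0$. In the second case $H^1(\mathfrak m_x\mathcal L)=0$ for all $x\in C$, so $\mathcal L$ is globally generated. Both claims now follow from the sequence $0\to\Osh_X\to\Osh_X(C)\to\mathcal L\to 0$, because $h^1(\Osh_X)=h^2(\Osh_X)=0$.
\end{proof}

\section{Generators of the effective cone}

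We show that $-K$ and the negative curves span $\Eff(X)$, and that almost all negative curves are $(-1)$-curves.

\begin{proposition}\label{eff}
If $\rho(X)\geq 3$, then every effective class lies in the monoid generated by $-K$ and the negative curves.
\end{proposition}

\begin{proof}
Suppose not, and let $D>0$ be a counterexample with $H\cdot D$ minimal. By minimality every member of $|D|$ is integral, and $d:=D^2\geq 0$ since $D$ is not a negative curve. Minimality also shows that $K+D$ is not effective, because $D=(K+D)+(-K)$ and $H\cdot(K+D)<H\cdot D$. So $p_a(D)=0$ by~\eqref{adj}, and every member of $|D|$ is isomorphic to $\pp^1$.

By~\eqref{rr} we have $h^0(D)\geq d+2$. Hence there is a member $D'\neq D$ of $|D|$ through $d$ chosen distinct points of $D$. As $D\cdot D'=d$, the two curves meet transversally at these points and nowhere else. After blowing up the $d$ points, the pencil spanned by $D$ and $D'$ becomes a morphism to $\pp^1$ with all fibers isomorphic to $\pp^1$. A surface with such a morphism has Picard number two~\cite[V, Prop.~2.3]{h}. Thus $\rho(X)+d=2$, a contradiction.
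\end{proof}

\begin{lemma}\label{neg}
All but finitely many negative curves of $X$ are $(-1)$-curves.
\end{lemma}

\begin{proof}
Let $E$ be a negative curve which is neither a $(-1)$-curve nor a component of $N$. Adjunction gives $K\cdot E\geq 0$, while $-mK\cdot E=F\cdot E+N\cdot E$ is a sum of non-negative terms. So $F\cdot E=K\cdot E=0$, and $E^2=-2$ by adjunction. By the Hodge index theorem, the quotient of the lattice $F^\perp$ by its radical is negative definite, so it has finitely many vectors of square $-2$. Distinct curves $E,E'$ give distinct vectors, as otherwise $E\cdot E'=-2$.
\end{proof}

\section{Nef and semiample divisors}

Adding fixed components to a linear system creates no new sections. We first turn this into a numerical condition.

\begin{lemma}\label{fixed}
Let $D$ be a divisor such that $D-nH$ is effective, where $n\geq 1$, and write $|D|=|M|+B$. Then $-K\cdot M\geq n/m$, the system $|M|$ contains an integral curve, and
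\begin{equation}\label{key}
(M+Z)\cdot Z<p_a(Z)\qquad\text{for all } 0<Z\leq B.
\end{equation}
\end{lemma}

\begin{proof}
Since $|nH|$ has no fixed part, $B$ is contained in any member of $|D-nH|$. Thus $M\sim nH+G$ with $G\geq 0$, and~\eqref{F} gives $-mK\cdot M\geq F\cdot M\geq nF\cdot H\geq n$.

The system $|M|$ contains $|nH|+G$, so it embeds $X\setminus\Supp G$ in a projective space. A general member has no component in $\Supp G$, hence it is integral by Bertini's theorem. For $0<Z\leq B$, inequality~\eqref{rr} and Lemma~\ref{curve} now give
\[
\chi(M+Z)\leq h^0(M+Z)=h^0(M)=\chi(M).
\]
This is~\eqref{key}, because $\chi(M+Z)-\chi(M)=(M+Z)\cdot Z+1-p_a(Z)$.
\end{proof}

\begin{theorem}\label{semi}
Every nef divisor $D$ on $X$ is semiample.
\end{theorem}

\begin{proof}
We may assume $D\not\sim 0$. Since $D$ is nef, $D^2\geq 0$ and $H\cdot D>0$.

\smallskip
\noindent{\em Case 1: $D^2=0$.} We look for a divisor $M>0$ such that $|M|$ has no fixed part and $D\cdot M=0$. If $D\cdot F=0$, take $M=F$. Otherwise $K\cdot D<0$ by~\eqref{F}, so $h^0(D)\geq 2$ by~\eqref{rr}. Then the moving part $M$ of $|D|$ works, as $0\leq D\cdot M\leq D^2=0$. By the Hodge index theorem $M$ is a positive rational multiple of $D$. In particular $M^2=0$, so two members of $|M|$ without common components are disjoint. Hence $D$ is semiample.

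\smallskip
\noindent{\em Case 2: $D^2>0$.} By~\eqref{rr} there are integers $k>0$ with $kD-H$ effective. Among them choose one for which $|kD|$ has the fewest distinct fixed components, and replace $D$ by $kD$. For $n\geq 1$ write $|nD|=|M_n|+B_n$, and put $B=B_1$. The class $nD-nH$ is effective, so Lemma~\ref{fixed} applies to $nD$. Moreover $B_n\leq nB$, so our choice forces $\Supp B_n=\Supp B$.

Suppose that $B\neq 0$. Inequality~\eqref{key} for $D$ and $Z=B$ gives $p_a(B)>D\cdot B\geq 0$. By~\eqref{adj} the class $K+B$ is effective. Intersecting it with the nef divisor $M_n$ we get
\[
M_n\cdot B\geq -K\cdot M_n\geq n/m\qquad\text{for all } n\geq 1.
\]
On the other hand, each integral component $C$ of $B$ satisfies $C\leq B_n$. Inequality~\eqref{key} for $nD$ and $Z=C$ gives
\[
M_n\cdot C<p_a(C)-C^2\qquad\text{for all } n\geq 1.
\]
So $M_n\cdot B$ is bounded, a contradiction.

Therefore $B_n=0$ for all $n$. By Lemma~\ref{fixed} the system $|2mD|$ contains an integral curve of anticanonical degree at least $2$, and it is base point free by Lemma~\ref{curve}.
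\end{proof}

\begin{remark}
Zariski's example~\cite{za} shows where the hypothesis on $-K$ enters. Blow up twelve very general points of a smooth complex plane cubic, let $C$ be its strict transform and let $L$ be the pull-back of a line. The divisor $D=L+C$ is nef and big, and $B_n=C$ for every $n$. Here $K+B\sim 0$ is effective and $M_n\cdot C=3<4=p_a(C)-C^2$. No contradiction arises, because $\kappa(-K)=0$ and $-K\cdot M_n$ does not grow.
\end{remark}

\section{Cox rings of rational surfaces with $\kappa(-K_X)\geq 1$}

We recall, with its proof, a lemma of Zariski~\cite{za} (see also~\cite[Lemma~2.8]{hk}).

\begin{lemma}\label{zar}
If $L_1,\dots,L_r$ are semiample divisors, then the algebra
\[
S=\bigoplus_{a_1,\dots,a_r\geq 0}H^0(a_1L_1+\dots+a_rL_r)
\]
is finitely generated.
\end{lemma}

\begin{proof}
Let $\xi$ be the tautological quotient line bundle on $Y=\pp(\bigoplus_i\Osh_X(L_i))$, so that $S=\bigoplus_{t\geq 0}H^0(Y,\xi^t)$. Choose $k>0$ with every $|kL_i|$ base point free. At each point of $Y$ the pull-back of some $\Osh_X(L_i)$ surjects onto $\xi$. Hence $\xi^k$ is globally generated, say $\xi^k=\varphi^*\Osh(1)$ with $\varphi\colon Y\to\pp^s$. By the projection formula
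\[
S=\bigoplus_{t\geq 0}H^0(\pp^s,\mathcal G(t)),\qquad\text{where }\ \mathcal G=\varphi_*(\Osh_Y\oplus\xi\oplus\dots\oplus\xi^{k-1}).
\]
As $\mathcal G$ is coherent, Serre's finiteness theorem~\cite{se} says that this is a finite module over the homogeneous coordinate ring of $\pp^s$.
\end{proof}

\begin{theorem}\label{main}
For a smooth projective rational surface $X$ with $\kappa(-K_X)\geq 1$, these conditions are equivalent:
\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $R(X)$ is a finitely generated algebra;
\item the set of $(-1)$-curves of $X$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): the degrees of a finite set of non-zero homogeneous generators of $R(X)$ span $\Eff(X)$.

(i)$\Rightarrow$(iii): choose finitely many effective divisors whose classes span $\Eff(X)$. A negative curve has negative intersection with one of them, so it is one of their components.

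(iii)$\Rightarrow$(ii): by Lemma~\ref{neg} there are only finitely many negative curves $E_1,\dots,E_l$. If $\rho(X)\geq 3$, then $\Eff(X)$ is spanned by $-K,E_1,\dots,E_l$, by Proposition~\ref{eff} and the effectivity of $-mK$. If $\rho(X)\leq 2$, then $X$ is $\pp^2$ or a Hirzebruch surface, and $\Eff(X)$ is spanned by a line, or by a fiber and a minimal section. In all cases the nef cone is cut out by finitely many rational linear inequalities. By Gordan's lemma, the lattice points of such a cone form a finitely generated monoid. Let $L_1,\dots,L_r$ be generators. They are semiample by Theorem~\ref{semi}, so the subalgebra
\[
R':=\bigoplus_{D\ \mathrm{nef}}H^0(D)\subset R(X)
\]
is finitely generated, being a quotient of the algebra $S$ of Lemma~\ref{zar}.

Let $x_i\in H^0(E_i)$ be a section defining $E_i$, and let $0\neq f\in H^0(D)$. If $D$ is nef, then $f\in R'$. Otherwise $D\cdot E<0$ for some integral curve $E$. Since $D$ is effective, $E$ is a negative curve $E_i$ on which $f$ vanishes. So $f=x_if'$ with $f'\in H^0(D-E_i)$. Induction on $H\cdot D$ gives $R(X)=R'[x_1,\dots,x_l]$.
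\end{proof}

\begin{remark}
If $\kappa(-K)=2$, then (iii) always holds. Indeed $m$ can be chosen so that $F^2>0$, and a $(-1)$-curve $E$ not contained in $N$ satisfies $0\leq F\cdot E\leq m$. As $F^\perp$ is negative definite, only finitely many classes of square $-1$ obey these bounds. Thus Theorem~\ref{main} also gives~\cite[Thm.~2.9]{tvv}.
\end{remark}

\end{document}
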